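\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb K}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\xx}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Curves nonclassical with respect to conics]{Smooth plane curves that are nonclassical with respect to conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth plane curves of degree $d\leq cp^2$ in characteristic $p$ that are nonclassical with respect to the linear system of conics, where $c>0$ is an absolute constant. They form three explicit families. We also construct such curves in every degree $d\geq (p-1)(p-4)$. Thus Pardini's congruence for lines has an approximate analogue for conics up to degrees of order $p^2$, and none beyond. As an application, the St\"ohr-Voloch bound for conics holds for all smooth curves whose degree avoids an explicit set.
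\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\geq 7$, and let
$$\xx:F(x_0,x_1,x_2)=0$$
be a smooth plane curve of degree $d\geq 3$ over $\kk$. Lines and conics cut out on $\xx$ two linear series, $\D_1$ and $\D_2$. In characteristic zero, the tangent line and the osculating conic at a general point meet a curve with multiplicities $2$ and $5$. In characteristic $p$ these numbers may be larger, and $\xx$ is then called nonclassical with respect to $\D_1$ or $\D_2$, accordingly.

Such curves are the exceptions in the theory of St\"ohr and Voloch \cite{SV}. If $\xx$ is defined over $\fq$ and is classical with respect to $\D_1$, then its number of $\fq$-rational points satisfies
\begin{equation}\label{sv1}
N_q(\xx)\leq \frac{d(d+q-1)}{2}.
\end{equation}
If it is classical with respect to $\D_2$, then
\begin{equation}\label{sv2}
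N_q(\xx)\leq \frac{2d(5d+q-10)}{5},
\end{equation}
which is the stronger bound for $d$ up to about $q/15$. To use these bounds, one needs to know which curves are nonclassical.

For lines, the answer was found by Pardini in 1986 \cite{Pa} and refined by Hefez \cite{He} and Homma \cite{Ho}. The nonclassical smooth curves are those with an equation $\sum x_iA_i^p=0$, and so their degrees satisfy $d\equiv 1\pmod p$.

For conics, all curves with $2d<p$ are classical \cite{SV}. Beyond this range, as far as we know, the problem has been solved only within special families. In 1987, Garcia and Voloch proved that the Fermat curve of degree $d$ is nonclassical with respect to $\D_2$ precisely when $d\equiv 2,1,-1$ or $1/2\pmod p$ \cite{GV1}; see also \cite{GV2}. Arakelian and Borges treated the smooth curves defined by a quadratic form in $x_0^n,x_1^n,x_2^n$ \cite{AB}, and Arakelian and Rodrigues recently treated two families of generalized Fermat curves \cite{AR}. Nonclassicality for conics also appears in the study of plane curves with many rational points (\cite{CHKT}, \cite{Gi}).

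In this paper, we make no assumption on the shape of $F$. We prove that there is an absolute constant $c>0$ such that, for $d\leq cp^2$, the curve $\xx$ is nonclassical with respect to $\D_2$ if and only if one of the identities
\begin{align*}
\ell_1\cdots\ell_k\,F&=\sum x_ix_jA_{ij}^p,\\
\ell_1\cdots\ell_k\,F&=\sum x_iA_i^p+Q^{(p+1)/2}A_3^p,\\
F&=\sum x_i^{(p+1)/2}A_i^p
\end{align*}
holds in suitable coordinates. Here the indices run from $0$ to $2$, the $\ell_i$ are linear forms, and $Q$ is a quadratic form. We also bound $k$, and deduce that either $2d\equiv 1\pmod p$ or
\begin{equation}\label{cong}
d\equiv 2-k \pmod p\quad\text{for some } k \text{ with}\quad 0\leq k\leq \frac{3d}{p-3}.
\end{equation}
In the other direction, every degree $d\equiv 2-k\pmod p$ with $0\leq k\leq 2+d/(p-1)$ occurs, and hence so does every $d\geq(p-1)(p-4)$. Therefore, both the bound on $k$ in (\ref{cong}) and the range $d\leq cp^2$ in which it restricts the degree are best possible up to constant factors. We do not compute $c$, nor do we find the best constant in (\ref{cong}). For $d>cp^2$, we characterize the nonclassical curves by a linear differential equation, but not by a list of normal forms.

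The text is arranged in the following way. Section 2 collects the background on order sequences and on pencils of small degree. In Section 3, we construct nonclassical curves of prescribed degree. In Section 4, we use the duals of the osculating conics to show that $F$ satisfies a third order linear differential equation whose coefficients have degree at most $28d/(p-3)$. In Section 5, we solve this equation when $d\leq cp^2$ and obtain the classification. Section 6 gives the consequences for $N_q(\xx)$.

A result on covers of the plane, needed in Section 5, is proved in the appendix.

\medskip
\textbf{Notation}
\medskip

The following conventions hold throughout.
\begin{itemize}
\item $\kk$, $p\geq 7$, $\xx$, $F$ and $d\geq 3$ are as above, and $\kk(\xx)$ is the function field of $\xx$.
\item $\mathbf x=(x_0,x_1,x_2)$ and $\mathbf v=(v_0,v_1,v_2)$ are independent variables, and $\mathbf w=\mathbf x\times\mathbf v$.
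\item For a function $A$ of $\mathbf x$ and $\mathbf v$, we set $A'=\sum v_i\,\partial A/\partial x_i$.
\item In affine coordinates, $\mathbf x=(1,x,y)$ and $\mathbf v=(0,v_1,v_2)$, so that $\mathbf w=(xv_2-yv_1,-v_2,v_1)$. A form and its dehomogenization are denoted by the same letter.
\item $K=\kk(x,y)$ is the function field of the plane, and $K^{\rm s}$ is its separable closure.
\item For $P\in\PP^2$, the maximal ideal at $P$ is $\mm_P$, and $\mult_P A$ is the multiplicity at $P$ of the curve $A=0$.
\item A symmetric matrix $N$ is identified with its bilinear form, and $N^{(p)}$ is obtained by raising its entries to the $p$-th power.
\end{itemize}

\section{Preliminaries}

The $\D_s$-orders of $\xx$ are the intersection multiplicities of $\xx$ with curves of degree $s$ at a general point, and $\xx$ is classical if they are consecutive integers. If an order $\epsilon$ is less than $p$, then $0,\ldots,\epsilon-1$ are orders as well \cite[Corollary 1.9]{SV}. By \cite[Theorem 1]{GV1}, all orders are less than $p$ if and only if the monomials of degree $s$ are linearly independent over $\kk(\xx)^p$. This gives the following criterion.

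\begin{prop}\label{crit}
For $s\in\{1,2\}$, the curve $\xx$ is nonclassical with respect to $\D_s$ if and only if the functions $x^iy^j$, $i+j\leq s$, are linearly dependent over $\kk(\xx)^p$. In that case some order is at least $p$, and so $sd\geq p$.
\end{prop}

The case $s=1$ is settled in \cite[Section 2]{Pa}.

\begin{thm}[Pardini]\label{pardini}
If $\xx$ is nonclassical with respect to $\D_1$, then $d\equiv1\pmod p$ and $F=\sum x_iA_i^p$ for some forms $A_0,A_1,A_2$.
\end{thm}

\begin{lem}\label{nondeg}
Suppose that $\xx$ is classical with respect to $\D_1$. If $H\neq0$ is a symmetric matrix over $\kk(\xx)$ with $H^{(p)}(\mathbf x,\mathbf x)=0$, then $\det H\neq0$.
\end{lem}
\begin{proof}
Otherwise, the quadratic form $H^{(p)}$ is a product of two linear forms whose coefficients are $p$-th powers in an extension of $\kk(\xx)$ of degree at most $2$. One factor vanishes at $\mathbf x$. Its coefficients have derivative zero, so the Wronskian of $1,x,y$ vanishes, a contradiction.
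\end{proof}

The next lemma is known; see Greco and Raciti \cite{GR}. We include a proof by the vector bundle method of Lazarsfeld \cite{La}, which shows that the characteristic plays no role.

\begin{lem}\label{pencil}
Let $\MM$ be a globally generated line bundle on $\xx$ of degree $\mu$, with $0<\mu\leq d(d-2)/4$. Then $\MM\cong\OO_\xx(b)(-Z)$, where $1\leq b<d/2$ and $Z$ is an effective divisor of degree at most $b^2$.
\end{lem}
\begin{proof}
Choose sections $s_0,s_1$ of $\MM$ without common zeros. The kernel $\mathcal E$ of the resulting surjection $\OO_{\PP^2}^2\to\MM$ is locally free of rank two, and $\mathcal E^\vee\cong\mathcal E(d)$. For $t=\lfloor d/2\rfloor-1$, we have
$$\chi(\mathcal E(t))=(t+1)(t+2)-\mu-td+\frac{d(d-3)}2=\Big\lfloor\frac{d^2}4\Big\rfloor-\mu>0.$$
Since $h^2(\mathcal E(t))=h^0(\mathcal E(d-3-t))$ and $d-3-t\leq t$, it follows that $h^0(\mathcal E(t))>0$. Thus $A_0s_0+A_1s_1=0$ for some nonzero forms $A_0,A_1$ of degree $b\leq t$, which we may take to be coprime. The lemma holds with $Z$ the greatest common divisor of the divisors of $A_0$ and $A_1$ on $\xx$, whose degree is at most $b^2$ by B\'ezout's Theorem.
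\end{proof}

We will also use the identity
\begin{equation}\label{adj}
(\adj N)(\mathbf a\times\mathbf b,\mathbf a\times\mathbf b)=N(\mathbf a,\mathbf a)N(\mathbf b,\mathbf b)-N(\mathbf a,\mathbf b)^2
\end{equation}
for symmetric $3\times3$ matrices. In affine coordinates, $N(\mathbf w,\mathbf w)$ is a binary quadratic form in $v_1,v_2$, and (\ref{adj}) gives its determinant:
\begin{equation}\label{disc}
\det\big(N(\mathbf w,\mathbf w)\big)=(\adj N)(\mathbf x,\mathbf x).
\end{equation}

Finally, let $\Phi=\sum A_i^pm_i$, where the $A_i$ and $m_i$ are forms. In an affine chart containing a point $P$, we have
\begin{equation}\label{freeze}
\Phi\equiv\Phi_P:=\sum A_i(P)^pm_i\pmod{\mm_P^p}.
\end{equation}
The technique of combining (\ref{freeze}) with B\'ezout's Theorem, used in Lemma \ref{lines}, is taken from \cite{GV1} and \cite[Sections 3 and 4]{AB}.

\section{Nonclassical curves of prescribed degree}

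A form $\sum x_ix_jA_{ij}^p$ has degree $2$ modulo $p$. We reach the other residues by making it divisible by a product of lines.

\begin{thm}\label{exist}
Let $d\geq3$. Suppose that $2d\equiv1\pmod p$, or that $d\equiv2-k\pmod p$ with $0\leq k\leq 2+d/(p-1)$. Then there is a smooth plane curve of degree $d$ that is nonclassical with respect to $\D_2$.
\end{thm}
\begin{proof}
If $d\equiv 1/2$, $2$ or $1\pmod p$, we take the Fermat curve \cite{GV1}.

Suppose that $k\geq3$. Then $d=(k-2)(p-1)+pn$ for some $n\geq0$. Choose distinct lines $\ell_1,\ldots,\ell_k$, no three concurrent, and set $\Pi=\ell_1\cdots\ell_k$ and $\Pi_{ij}=\Pi/\ell_i\ell_j$. Consider the vector space of all forms
$$F=\sum_{i<j}A_{ij}^p\,\Pi_{ij}^{p-1},\qquad \deg A_{ij}=n.$$
These forms have degree $d$ and satisfy
\begin{equation}\label{piF}
\Pi F=\sum_{i<j}\ell_i\ell_j(A_{ij}\Pi_{ij})^p.
\end{equation}
We count the linear conditions for $F$ to be singular at a point $P$.
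\begin{itemize}
\item[(i)] If $P$ is on none of the lines, then $\Pi F\equiv\sum c_{ij}\ell_i\ell_j\pmod{\mm_P^p}$, where the constants $c_{ij}$ can be chosen freely. The conics $\ell_1\ell_2,\ell_1\ell_3,\ell_2\ell_3$ are independent modulo $\mm_P^2$, so there are three conditions.
\item[(ii)] If $P$ is on one line only, say $\ell_1$, then $(\Pi/\ell_1)F\equiv\sum_{j>1}c_j\ell_j\pmod{\mm_P^{p-1}}$, where the $c_j$ can be chosen freely. There are at least two conditions.
\item[(iii)] If $P\in\ell_i\cap\ell_j$, then $F(P)=A_{ij}(P)^p\,\Pi_{ij}(P)^{p-1}$, and there is at least one condition.
\end{itemize}
The three sets of points have dimensions $2$, $1$ and $0$. Hence a general $F$ defines a smooth curve. On this curve, (\ref{piF}) is a relation as in Proposition \ref{crit}. It is nontrivial, since otherwise $F^p$ would divide $\Pi F$.

If $k=2$, then $d=pn$, and we use the forms
$$F=A^p+x_0^{p-1}\sum x_iB_i^p+x_1^{p-1}\sum x_iC_i^p$$
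of degree $d$. Singularity imposes three conditions at each $P\neq(0:0:1)$, and at least one at $(0:0:1)$. Since $x_0x_1F$ is of the form $\sum x_ix_jA_{ij}^p$, we conclude as before.
\end{proof}

\begin{cor}\label{all}
Smooth plane curves that are nonclassical with respect to $\D_2$ exist in every degree $d\geq(p-1)(p-4)$.
\end{cor}
\begin{proof}
Write $d\equiv2-k\pmod p$ with $0\leq k\leq p-1$. If Theorem \ref{exist} does not apply, then $d<(k-2)(p-1)$. The two sides are congruent modulo $p$, so $d\leq(p-3)(p-1)-p<(p-1)(p-4)$.
\end{proof}

By Theorem \ref{pardini}, these curves are classical with respect to $\D_1$ whenever $d\not\equiv1\pmod p$.

\begin{exa}
For $p=11$, four lines give smooth curves of degree $20$ that are classical with respect to $\D_1$ and nonclassical with respect to $\D_2$. The Fermat curve of degree $20$ is classical with respect to both.
\end{exa}

\section{A linear differential equation}

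The assumptions for this section are:
\begin{itemize}
\item[(4.i)] $p\geq11$;
\item[(4.ii)] $\xx$ is classical with respect to $\D_1$.
\end{itemize}
There is no restriction on $d$.

\begin{thm}\label{ode}
The curve $\xx$ is nonclassical with respect to $\D_2$ if and only if
\begin{equation}\label{eqF}
2GF'''+3G'F''+(G''-2B)F'-B'F=0
\end{equation}
for some form $G(\mathbf x)$ not divisible by $F$, say of degree $g$, and some form $B(\mathbf x,\mathbf v)$ of bidegree $(g-2,2)$, possibly zero. In that case, $G$ can be chosen so that
$$g\equiv4-2d\pmod p\qquad\text{and}\qquad g\leq\frac{28d}{p-3}.$$
\end{thm}

The proof rests on two lemmas. In the first one, the matrix $D^{(p)}$ represents the duals of the osculating conics.

\begin{lem}\label{dual}
Suppose that $\xx$ is nonclassical with respect to $\D_2$. Then there are a symmetric matrix $D$ of forms of some degree $b$, and a form $G$ of degree $g=pb+4-2d\leq28d/(p-3)$, not divisible by $F$, such that
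$$D^{(p)}(\mathbf w,\mathbf w)\equiv GF'^2\pmod F.$$
\end{lem}
\begin{proof}
By Proposition \ref{crit} and Lemma \ref{nondeg}, there is an invertible symmetric matrix $H$ over $\kk(\xx)$ with $H^{(p)}(\mathbf x,\mathbf x)=0$. Differentiating along $\xx$ gives $H^{(p)}(\mathbf x,d\mathbf x)=0$, so the linear form $H^{(p)}(\mathbf x,\mathbf v)$ is a nonzero multiple of $F'$. The entries of $\adj H$ define a morphism $\xx\to\PP^5$. Thus $\adj H$ is proportional to a matrix $\delta$ whose entries are sections, without common zeros, of a line bundle $\MM$. Let $\mu=\deg\MM$. By (\ref{adj}),
\begin{equation}\label{rho}
\delta^{(p)}(\mathbf w,\mathbf w)=\rho\,F'^2,
\end{equation}
where $\rho$ is a nonzero rational section of $\MM^p(4-2d)$. It is regular, because the partial derivatives of $F$ have no common zero on $\xx$.

We claim that $\operatorname{div}\rho\leq\operatorname{div}(\det\delta)$. Let $P$ be a zero of $\rho$. The nonzero quadratic form $\delta^{(p)}(P)$ vanishes on all vectors $P\times\mathbf v$. Hence it is the product of the linear forms given by the scalar products with $P$ and with some point $P^*$. If $t$ is a local parameter at $P$, then (\ref{rho}) yields
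$$\rho\,F'^2\equiv\det(P,\mathbf x,\mathbf v)\det(P^*,\mathbf x,\mathbf v)\pmod{t^p}.$$
Taking $\mathbf v$ general, we see that $\rho$ has order $1$ at $P$ if $P^*\neq P$, and order $2$ if $P^*=P$. In both cases this order equals the corank of $\delta(P)$, which proves the claim.

Since $\det\delta$ is a nonzero section of $\MM^3$, we obtain $0\leq p\mu-2d(d-2)\leq3\mu$. Therefore
$$0<\mu\leq\frac{2d(d-2)}{p-3}\leq\frac{d(d-2)}4,$$
and Lemma \ref{pencil} gives an inclusion $\MM\subset\OO_\xx(b)$ with $b<d/2$ and $\mu\geq b(d-b)$. Every section of $\OO_\xx(n)$ is the restriction of a form, so $\delta$ and $\rho$ lift to the required $D$ and $G$. Finally,
$$(p-3)b\leq\frac{2d(d-2)}{d-b}=2(d-2)+\frac{2b(d-2)}{d-b}\leq 2(d-2)+4b<4d.$$
Hence $g=pb-2(d-2)\leq7b\leq28d/(p-3)$.
\end{proof}

The second lemma is the classical description of the quadratic Killing tensors of the plane, with $p$-th powers in the role of constants.

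\begin{lem}\label{killing}
Let $\theta=\alpha v_1^2+\beta v_1v_2+\gamma v_2^2$, with $\alpha,\beta,\gamma\in\kk[x,y]$. If $\theta'=0$, then $\theta=N(\mathbf w,\mathbf w)$ for a symmetric matrix $N$ over $\kk[x^p,y^p]$. If $\alpha,\beta,\gamma$ have degree less than $p$, then $N$ is constant.
\end{lem}
\begin{proof}
We have $\alpha_x=\alpha_y+\beta_x=\beta_y+\gamma_x=\gamma_y=0$. Hence $\beta_{xx}=\beta_{yy}=0$, and so $\beta=b_0+b_1x+b_2y-2b_3xy$ with $b_i\in\kk[x^p,y^p]$. Then $\alpha=a_0-b_1y+b_3y^2$ and $\gamma=c_0-b_2x+b_3x^2$, with $a_0,c_0\in\kk[x^p,y^p]$. Setting $w_0=xv_2-yv_1$, we find
$$\theta=a_0v_1^2+b_0v_1v_2+c_0v_2^2+b_1v_1w_0-b_2v_2w_0+b_3w_0^2.$$
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
For any $G$ and $B$, set
\begin{equation}\label{theta}
\theta=G(F'^2-2FF'')-G'FF'+BF^2.
\end{equation}
Then $\theta'$ is the product of $-F$ and the left side of (\ref{eqF}).

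Suppose that $\xx$ is nonclassical. By Lemma \ref{dual}, we can write $D^{(p)}(\mathbf w,\mathbf w)=GF'^2+F\eta$. Since $\mathbf w'=\mathbf v\times\mathbf v=0$, differentiation gives
$$0=F'(G'F'+2GF''+\eta)+F\eta'.$$
The polynomial $F$ is irreducible and does not divide $F'$. Thus $\eta=BF-G'F'-2GF''$ for some $B$ of bidegree $(g-2,2)$. In other words, $D^{(p)}(\mathbf w,\mathbf w)=\theta$. Hence $\theta'=0$, which is (\ref{eqF}).

Conversely, suppose that (\ref{eqF}) holds, and pass to affine coordinates. By Lemma \ref{killing}, $\theta=D^{(p)}(\mathbf w,\mathbf w)$ for a symmetric matrix $D$ over $\kk[x,y]$. On $\xx$, the binary form $\theta=GF'^2$ has rank one, and so $(\adj D)^{(p)}(\mathbf x,\mathbf x)=0$ by (\ref{disc}). In view of Proposition \ref{crit}, it remains to show that $\adj D\neq0$ on $\xx$. Otherwise $D$ has rank one, and $F'$ is proportional to $\det(\psi,\mathbf x,\mathbf v)$ for a nonzero vector $\psi$ over $\kk(\xx)^p$. Denoting by a dot the derivative with respect to a separating variable, we get $\det(\psi,\mathbf x,\dot{\mathbf x})=0$, and then $\det(\psi,\mathbf x,\ddot{\mathbf x})=0$. By (4.ii), the vectors $\mathbf x,\dot{\mathbf x},\ddot{\mathbf x}$ are independent, so $\psi$ is proportional to $\mathbf x$. This puts both $x$ and $y$ in $\kk(\xx)^p$, which is absurd.
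\end{proof}

\begin{exa}
The forms $F=\sum x_ix_jA_{ij}^p$ satisfy (\ref{eqF}) with $G=1$ and $B=0$. The forms $F=\sum x_i^{(p+1)/2}A_i^p$ satisfy it with $G=x_0x_1x_2$ and $B=G''/8$.
\end{exa}

\section{The case $d\leq cp^2$}

We now state the main result. Its proof is divided into several lemmas.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. If $d\leq cp^2$, then $\xx$ is nonclassical with respect to $\D_2$ if and only if, in suitable coordinates, one of the following holds.
\begin{enumerate}
\item[(1)] We have
$$\ell_1\cdots\ell_k\,F=\sum_{i,j=0}^2x_ix_jA_{ij}^p,$$
where the $A_{ij}$ are forms of degree $a$, $0\leq k\leq3a$, and the $\ell_i$ are distinct lines, no three of which are concurrent.
\item[(2)] We have
$$\ell_1\cdots\ell_k\,F=\sum_{i=0}^2x_iA_i^p+Q^{(p+1)/2}A_3^p,$$
where $Q$ is a quadratic form of rank at least two, $A_0,A_1,A_2$ are forms of degree $a$, $A_3$ is a form of degree $a-1$, $0\leq k\leq2a$, and the $\ell_i$ are distinct lines on each of which $Q$ is a nonzero square.
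\item[(3)] We have $F=\sum_{i=0}^2x_i^{(p+1)/2}A_i^p$ for some forms $A_i$.
\end{enumerate}
\end{thm}

Until the end of Lemma \ref{lines}, we assume the following:
\begin{itemize}
\item[(5.i)] $\xx$ is classical with respect to $\D_1$ and nonclassical with respect to $\D_2$;
\item[(5.ii)] the line $x_0=0$ is transversal to $\xx$;
\item[(5.iii)] $d\leq cp^2$, where $c$ is sufficiently small.
\end{itemize}
Set $e=d/p$, so that $1/2\leq e\leq cp$ by Proposition \ref{crit}. All constants implied by the symbol $O$ are absolute and independent of $c$. Since $3\leq cp^2$, assumption (5.iii) forces $p$ to be large. Hence each of the finitely many quantities $O(e)$ that occur below is less than both $d-1$ and $p/10$.

We work in affine coordinates. An element algebraic over $K$ is said to have \emph{size} $O(n)$ if it is a root of a nonzero polynomial in $\kk[x,y][t]$ of degree $O(1)$ in $t$ and of degree $O(n)$ in $x,y$. Here $n$ will be $1$ or $e$, and elements of size $O(1)$ are called \emph{bounded}. Since $p$ is large, all these elements are separable over $K$. We regard those that are power series as elements of $K^{\rm s}$.

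\begin{lem}\label{size}
\begin{itemize}
\item[(i)] Sums, products, quotients, square roots, conjugates and partial derivatives of elements of size $O(n)$ have size $O(n)$.
\item[(ii)] A nonzero element of $\kk[[x,y]]$ of size $O(n)$ has order $O(n)$.
\item[(iii)] If $u$ is bounded and $du=0$, then $u\in\kk$.
\end{itemize}
\end{lem}
\begin{proof}
By Gauss's Lemma, the irreducible polynomial $\Pi(x,y,t)$ of an element $u$ of size $O(n)$ obeys the same degree bounds. Part (i) follows by taking resultants and from the formula $u_x=-\Pi_x(u)/\Pi_t(u)$. For (ii), note that $u$ divides $\Pi(x,y,0)\neq0$ in $\kk[[x,y]]$. In (iii), differentiating the monic minimal equation of $u$ shows that its coefficients lie in $K^p$. They have degree less than $p$, so they are constant.
\end{proof}

\begin{lem}\label{syz}
If $A_0F+A_1F_x+A_2F_y=0$, where the $A_i\in\kk[x,y]$ have degree less than $d-1$, then $A_0=A_1=A_2=0$.
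\end{lem}
\begin{proof}
By (5.ii) and Euler's formula, $\partial F/\partial x_1$ and $\partial F/\partial x_2$ have no common zero on $\xx$. Thus the function $F_x/F_y$ has degree $d(d-1)$ on $\xx$, and it cannot equal $-A_2/A_1$. Hence $A_1$ and $A_2$ vanish on $\xx$, and so they are zero.
\end{proof}

Take $G$ and $B$ as in Theorem \ref{ode}, with $g=O(e)$, and set
$$f=F\sqrt G,\qquad \beta=\frac{B+G''}G-\frac{3G'^2}{4G^2},\qquad\Theta(u)=u'^2-2uu''+\beta u^2.$$
The coefficients of the binary quadratic form $\beta$ lie in $K$ and have size $O(e)$. Expanding, one finds that $\Theta(f)$ is the polynomial $\theta$ of (\ref{theta}), and that
\begin{equation}\label{dtheta}
\Theta(u)'=-2u\Big(u'''-\beta u'-\frac12\beta'u\Big).
\end{equation}
Therefore, $f$ is a solution of
\begin{equation}\label{E}
u'''=\beta u'+\frac12\beta'u,
\end{equation}
which is understood as an identity in $v_1,v_2$. Along each line, (\ref{E}) is the classical equation for the product of two solutions of $4u''=\beta u$, and $\Theta$ is its quadratic first integral.

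Equation (\ref{E}) expresses the four third derivatives of $u$ in terms of $u,u_x,u_y$. With $J(u)=(u,u_x,u_y,u_{xx},u_{xy},u_{yy})^{T}$, it becomes a system
$$\partial_\nu J(u)=M_\nu J(u)\qquad(\nu=1,2),$$
where $\partial_1=\partial/\partial x$, $\partial_2=\partial/\partial y$, and the matrices $M_\nu$ have entries in $K$ of size $O(e)$. Put $\nabla_\nu=\partial_\nu-M_\nu$.

\begin{lem}\label{flat}
There is a subspace $\mathcal S\subset K^6$, of dimension $r\geq3$, with the following properties.
\begin{itemize}
\item[(i)] The operators $\nabla_1,\nabla_2$ preserve $\mathcal S$ and commute on it.
\item[(ii)] $J(u)\in\mathcal S\otimes K^{\rm s}$ for every solution $u\in K^{\rm s}$ of (\ref{E}).
\item[(iii)] $\mathcal S$ is spanned by the columns of a $6\times r$ matrix $Y$ with entries of size $O(e)$, in which $r$ of the rows, including the first three, form the identity matrix.
\end{itemize}
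\end{lem}
\begin{proof}
The commutator $[\nabla_1,\nabla_2]$ is multiplication by the matrix
$$R=\partial_2M_1-\partial_1M_2+M_1M_2-M_2M_1.$$
Let $\mathcal N$ be the smallest $K$-space of row vectors that contains the rows of $R$ and is stable under the maps $\mathbf n\mapsto\partial_\nu\mathbf n+\mathbf nM_\nu$. Let $\mathcal S$ be its annihilator. The formula
$$\partial_\nu(\mathbf n\sigma)=(\partial_\nu\mathbf n+\mathbf nM_\nu)\sigma+\mathbf n\nabla_\nu\sigma,$$
valid for any column vector $\sigma$, gives (i) and (ii).

The space $\mathcal N$ is spanned by the vectors obtained from the rows of $R$ by applying the two maps at most six times. Hence its reduced echelon basis, with pivots chosen from the right, has entries of size $O(e)$. A pivot in one of the first three columns would give a nontrivial relation $n_0f+n_1f_x+n_2f_y=0$. After dividing by $\sqrt G$ and clearing denominators, this contradicts Lemma \ref{syz}. Thus all pivots are in the last three columns, and (iii) follows.
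\end{proof}

Next we show that (\ref{E}) has a full set of bounded algebraic solutions.

\begin{lem}\label{bounded}
There are bounded solutions $h_0,\ldots,h_{r-1}$ of (\ref{E}) with the following properties.
\begin{itemize}
\item[(i)] The vectors $J(h_i)$ form a basis of $\mathcal S\otimes K^{\rm s}$.
\item[(ii)] Two of the ratios $h_i/h_0$ have independent differentials.
\item[(iii)] There is a polynomial $C_s(x,y)\in\kk[s_0,\ldots,s_{r-1},x,y]$, of degree two in $x,y$, that defines a smooth conic for general $s$ and is divisible by $h_s=\sum s_ih_i$ in $K^{\rm s}[s]$.
\end{itemize}
\end{lem}
\begin{proof}
The denominators of the entries of $Y$ have degree less than $d$. By (5.i), we can therefore choose an affine point $P\in\xx$ that is not a flex, at which $Y$ is regular and $G\neq0$. Translate $P$ to the origin, so that $f\in\kk[[x,y]]$, and write $\approx$ for congruence modulo $\mm_P^{p-O(1)}$.

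\emph{Step 1: approximate solutions.} By Lemma \ref{flat}, $\nabla_\nu(Y\xi)=Y(\partial_\nu\xi-\Omega_\nu\xi)$, where the matrices $\Omega_\nu$ are regular at $P$ and the system $\partial_\nu\xi=\Omega_\nu\xi$ is integrable. In the usual construction of its power series solutions, the terms of degree $n$ require only division by $n$. Thus for each $s\in\kk^r$ there is a vector $\xi_s$, linear in $s$ and unique modulo $\mm_P^p$, that has value $s$ at $P$ and solves the system modulo $\mm_P^{p-1}$. Let $f_s$ be the first entry of $Y\xi_s$. Then $J(f_s)\approx Y\xi_s$, and $f_s$ solves (\ref{E}) up to $\approx$. By Lemma \ref{flat}, the value and the first derivatives of $f_s$ at $P$ can be prescribed arbitrarily, and $f\approx f_s$ for some $s$.

\emph{Step 2: the conics.} By (\ref{dtheta}), we have $\Theta(f_s)'\approx0$. Truncate the coefficient of each monomial $s_is_j$ in $\Theta(f_s)$, and apply Lemma \ref{killing}. This gives
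$$\Theta(f_s)\approx T_s:=N_s(\mathbf w,\mathbf w),$$
where the entries of $N_s$ are quadratic forms in $s$ over $\kk$. Put $C_s=\det T_s$. By (\ref{disc}), it has degree at most two in $x,y$. The matrix of $\Theta(u)$ is congruent modulo $u$ to a matrix of rank at most one, and expanding its determinant gives
$$\det\Theta(u)=u\,\Psi(u),\qquad\Psi(u)\equiv-2\kappa(u)\pmod u.$$
Here $\Psi(u)$ is a polynomial in $J(u)$ and the coefficients of $\beta$, and
$$\kappa(u)=u_{xx}u_y^2-2u_{xy}u_xu_y+u_{yy}u_x^2.$$
Hence $C_s\approx f_s\Psi(f_s)$.

\emph{Step 3: algebraic approximations.} Since $P$ is not a flex, $f(P)=0$ and $\kappa(f)(P)\neq0$. We can thus choose a basis of $\kk^r$ so that the corresponding series $f_0,\ldots,f_{r-1}$ satisfy
$$f_0(P)=1,\qquad f_i(P)=0,\qquad\kappa(f_i)(P)\neq0\qquad(i\geq1).$$
Fix $i\geq1$, and specialize $s$ so that $f_s=f_i-tf_0$. Then $C_s$ becomes a polynomial in $x,y,t$ of degree at most six, which has the simple root $t=0$ at $P$. By Hensel's Lemma, it has a root $t=z_i\in\kk[[x,y]]$ with $z_i(P)=0$, and $z_i$ is bounded. The factor $\Psi(f_i-tf_0)$ becomes a unit at $t=z_i$, so $f_i\approx z_if_0$.

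Now take $i=1$ and substitute $t=z_1$ in $T_s\approx\Theta(f_1-tf_0)$. We obtain
$$T_s|_{t=z_1}\approx(f_1'-z_1f_0')^2\approx f_0^2\,z_1'^2.$$
Choosing $(v_1,v_2)\in\kk^2$ with $z_1'(P)\neq0$, we see that $f_0^2$ is congruent to a bounded unit. Hence $f_0\approx h_0$ for a square root $h_0$ of this unit. Put $h_i=z_ih_0$ for $i\geq1$. Then all $h_i$ are bounded, and $h_i\approx f_i$.

\emph{Step 4: exactness.} The coefficients of $h_s'''-\beta h_s'-\frac12\beta'h_s$ and of $\Theta(h_s)-T_s$ have size $O(e)$ and order at least $p-O(1)$. By Lemma \ref{size}(ii) and (5.iii), they vanish. Thus the $h_i$ solve (\ref{E}), and $C_s=h_s\Psi(h_s)$. Assertions (i) and (ii) follow from Lemma \ref{flat} and Step 1 by evaluating at $P$. When $h_s=h_1$, the polynomial $C_s$ is a unit times $h_1$, so $P$ is a smooth point of $C_s=0$ and is not a flex. This conic is therefore smooth, which completes the proof of (iii).
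\end{proof}

We now return to homogeneous coordinates.

\begin{lem}\label{shape}
There is a form $V$ such that, in suitable coordinates, $\Phi=VF$ is one of
$$\sum x_ix_jA_{ij}^p,\qquad\sum x_iA_i^p+Q^{(p+1)/2}A_3^p,\qquad\sum x_i^{(p+1)/2}A_i^p.$$
Here $Q$ is a quadratic form of rank at least two, and the forms $A_{ij}=A_{ji}$, or $A_i$, have no common factor. Moreover, the irreducible factors of $V$ whose multiplicity is not divisible by $p$ have total degree at most $p/10$.
\end{lem}
\begin{proof}
Let $u\in K^{\rm s}$ be a solution of (\ref{E}). Then $J(u)=\sum c_iJ(h_i)$ with $c_i\in K^{\rm s}$, and applying $\nabla_\nu$ gives $dc_i=0$. That is, $c_i\in(K^{\rm s})^p$. If $u$ is a conjugate of some $h_j$, then the $c_i$ are bounded by Cramer's rule, and so they lie in $\kk$ by Lemma \ref{size}(iii). Hence the $\kk$-span $S$ of the $h_i$ is stable under $\Gal(K^{\rm s}/K)$.

Proposition \ref{app} now gives $S=\lambda S_0$, with $S_0$ of one of three types. The element $\lambda$ is bounded, being a quotient of two bounded elements. Its conjugates are constant multiples of it, so $\lambda^m\in K$ for some positive integer $m=O(1)$. The rational function $\tau=(\sqrt G/\lambda)^{2m}$ has degree $O(e)$. Choose $n$ with $2mn\equiv1\pmod p$. Then $\tau^n$ differs from $\sqrt G/\lambda$ by a factor in $(K^{\rm s})^p$. Likewise, $U^{(p+1)/2}$ differs from $\sqrt U$ by such a factor for every nonzero $U\in K$. Since $f=F\sqrt G$ solves (\ref{E}), we obtain
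$$\tau^nF=\sum c_im_i,\qquad c_i\in(K^{\rm s})^p,$$
where the $m_i$ are the monomials of degree at most two, or $1,x,y,Q^{(p+1)/2}$, or the $(p+1)/2$-th powers of three independent polynomials of degree at most one.

We have $K^{\rm s}=K\otimes_{K^p}(K^{\rm s})^p$. Applying a $K^p$-linear projection of $(K^{\rm s})^p$ onto $K^p$, we may assume that $c_i\in K^p$. After clearing denominators, homogenizing and removing common factors, we get a form $\Phi$ as in the statement, such that $\Phi/F$ is the product of $\tau^n$, a power of $x_0$, and the $p$-th power of a rational function. Since $\tau$ has degree less than $d$, the multiplicity of $F$ in $\Phi$ is $1$ modulo $p$. Thus $V=\Phi/F$ is a form. The last assertion holds because $\tau$ has degree $O(e)$.
\end{proof}

\begin{lem}\label{lines}
In the three cases of Lemma \ref{shape}, the identity $VF=\Phi$ is as described in (1), (2) and (3) of Theorem \ref{main}, respectively.
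\end{lem}
\begin{proof}
Suppose that $W$ divides $V$ and that each irreducible factor of $W$ has multiplicity at most two in $V$. Then $\deg W\leq p/5$. Since $\xx$ is smooth,
\begin{equation}\label{small}
\mult_P(WF)\leq\frac p5+1<\frac{p-1}2\qquad\text{for all }P\in\PP^2.
\end{equation}

\emph{Case 1: $\Phi=\sum x_ix_jA_{ij}^p$.} Call $P$ bad if all $A_{ij}$ vanish at $P$. By (\ref{freeze}), $\mult_P\Phi\geq p$ at bad points, and $\mult_P\Phi\leq2$ elsewhere. The bad points are finite in number, so (\ref{small}) applies to $W=V$ and shows that there are none.

Let $R$ be an irreducible factor of $V$, and let $P$ be a zero of $R$. By (\ref{freeze}), the conic $\Phi_P$ meets $R$ at $P$ with multiplicity at least $p>2\deg R$. Hence $R$ divides $\Phi_P$, by B\'ezout's Theorem. If $P$ is also on $\xx$, then $\Phi$ is singular at $P$, and so is $\Phi_P$. Thus $R$ is a line. Since $\mult_P\Phi\leq2$ everywhere, $V$ is a product of $k$ distinct lines, no three concurrent. The conic $\Phi_P$ is degenerate at every point of these lines, so each of them divides $\det(A_{ij})$. This form has degree $3a$, and it is nonzero by Lemma \ref{nondeg}. Therefore $k\leq3a$.

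\emph{Case 2: $\Phi=L+Q^{(p+1)/2}A_3^p$, where $L=\sum x_iA_i^p$.} By (5.i), $A_3\neq0$. The form $\Phi$ divides
\begin{equation}\label{star}
\Phi^*=L^2-(QA_3^2)^pQ=H^{(p)}(\mathbf x,\mathbf x),\qquad H=(A_iA_j)_{0\leq i,j\leq2}-QA_3^2\,N,
\end{equation}
where $N$ is the constant symmetric matrix with $N^{(p)}(\mathbf x,\mathbf x)=Q$. Call $P$ bad if $A_0,A_1,A_2$ and $QA_3$ vanish at $P$. Then $\mult_P\Phi\geq(p+1)/2$. If $P$ is not bad, then the conic $\Phi^*_P$ is nonzero, because $Q$ is not a square. Hence $\mult_P\Phi\leq2$. If, in addition, $QA_3$ vanishes at $P$, then $\Phi\equiv L_P\pmod{\mm_P^2}$ and $\mult_P\Phi\leq1$.

Write $Q=Q_1Q_2$, where $Q_1=\gcd(Q,A_0,A_1,A_2)$. All but finitely many bad points are zeros of $Q_1$. The form
$$\frac{\Phi}{Q_1^{(p+1)/2}}=Q_1^{(p-1)/2}\sum x_i(A_i/Q_1)^p+Q_2^{(p+1)/2}A_3^p$$
is prime to $Q_1$, so it equals $WF$ with $W$ as in (\ref{small}). It has positive degree, and thus $Q_2A_3$ is not constant. A common zero of $Q_1$ and $Q_2A_3$ would violate (\ref{small}). Hence $Q_1$ is constant, and (\ref{small}) shows that there are no bad points.

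As in Case 1, an irreducible factor $R$ of $V$ divides $\Phi_P^*$ for each zero $P$ of $R$. Take $P$ on $\xx$ as well. Then $\mult_P\Phi=2$, so $R$ is a simple factor of $V$, the conic $\Phi^*_P$ is singular, and $(QA_3)(P)\neq0$. It follows that $R$ is a line not dividing $QA_3$, on which $Q$ is a constant multiple of $L_P^2$. Moreover, $R$ divides $\det H$. Since the matrix $(A_iA_j)$ has rank at most one, $\det H=(QA_3^2)^2\Delta$ with $\deg\Delta=2a$. By Lemma \ref{nondeg}, $\Delta\neq0$. Therefore $k\leq2a$.

\emph{Case 3: $\Phi=\sum x_i^{(p+1)/2}A_i^p$.} Call $P$ bad if all $x_iA_i$ vanish at $P$. Then $\mult_P\Phi\geq(p+1)/2$. At any other point $\mult_P\Phi\leq1$, since $\partial\Phi/\partial x_i=\frac12x_i^{(p-1)/2}A_i^p$. Let $I$ be the set of indices $i$ such that $x_i$ divides $A_j$ for both $j\neq i$. All but finitely many bad points lie on the lines $x_i=0$ with $i\in I$, and
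$$\Phi=WF\prod_{i\in I}x_i^{(p+1)/2},$$
with $W$ as in (\ref{small}). Thus $WF$ is a sum of three terms, the $j$-th of which is divisible by $x_i^{(p-1)/2}$ for each $i\in I\setminus\{j\}$. If $I$ contains two indices $i,j$, then (\ref{small}) fails at the point $x_i=x_j=0$. If $I=\{i\}$, then the $i$-th term is $A_i^p$, and (\ref{small}) fails at a common zero of $x_i$ and $A_i$. So $I$ is empty, and by (\ref{small}) there are no bad points. Hence the curve $\Phi=0$ is smooth, and $V$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\xx$ is nonclassical with respect to $\D_2$. If it is also nonclassical with respect to $\D_1$, then Theorem \ref{pardini} gives (2) with $k=0$ and $A_3=0$. Otherwise, we apply Lemmas \ref{shape} and \ref{lines}.

Conversely, each of the three identities gives a relation as in Proposition \ref{crit}. This is clear for (1). For (2) we use (\ref{star}). For (3) we use $\sum t_i^2-2\sum_{i<j}t_it_j\equiv0\pmod F$, where $t_i=x_i(x_iA_i^2)^p$. In each case the relation can be trivial only if $F$ divides all the forms $A_{ij}$, or all the $A_i$. But then $F^p$ would divide $\ell_1\cdots\ell_kF$, which is impossible.
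\end{proof}

\begin{cor}\label{degrees}
Suppose that $\xx$ is nonclassical with respect to $\D_2$, that $d\leq cp^2$, and that $2d\not\equiv1\pmod p$. Then $d$ satisfies (\ref{cong}).
\end{cor}
\begin{proof}
In case (1) of Theorem \ref{main}, $d=pa+2-k$ with $k\leq3a$. In case (2), $d=pa+2-(k+1)$ with $k+1\leq3a$. In both cases $d\geq(p-3)a$. Case (3) has $2d\equiv1\pmod p$.
\end{proof}

\begin{rem}
If $d>cp^2$, then every residue $k\in\{0,\ldots,p-1\}$ is less than $d/(cp)$. Thus, for an absolute constant $C$ and for all $d$ with $2d\not\equiv1\pmod p$, the situation is as follows. Let $k$ be the least nonnegative residue of $2-d$ modulo $p$. A smooth curve of degree $d$ that is nonclassical with respect to $\D_2$ exists if $k\leq2+d/(p-1)$, and does not exist if $k>Cd/p$.
\end{rem}

\section{The number of rational points}

Now let $\xx$ be defined over $\fq$. The previous sections give conditions for (\ref{sv2}) that involve only $d$ and $p$. The first of them does not depend on the constant $c$.

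\begin{thm}\label{points}
Suppose that one of the following holds:
\begin{enumerate}
\item[(1)] $p\geq11$, $d\not\equiv1\pmod p$, and the least nonnegative residue of $4-2d$ modulo $p$ exceeds $28d/(p-3)$;
\item[(2)] $d\leq cp^2$, $2d\not\equiv1\pmod p$, and the least nonnegative residue of $2-d$ modulo $p$ exceeds $3d/(p-3)$.
\end{enumerate}
Then every smooth plane curve $\xx$ of degree $d$ over $\fq$ satisfies
$$N_q(\xx)\leq\frac{2d(5d+q-10)}5.$$
\end{thm}
\begin{proof}
The curve is classical with respect to $\D_2$, by Theorems \ref{pardini} and \ref{ode} in case (1), and by Corollary \ref{degrees} in case (2). Since $p>5=\dim\D_2$, its $\fq$-Frobenius orders are $0,\ldots,4$ \cite[Remark 8.52]{HKT}. Then \cite[Theorem 2.13]{SV} gives $5N_q(\xx)\leq10d(d-3)+2d(q+5)$.
\end{proof}

\begin{exa}
Let $p=101$ and $d=130$. The residue of $4-2d$ is $47$, while $28d/(p-3)<38$. Hence every smooth plane curve of degree $130$ over $\mathbb F_{101^2}$ has at most $563732$ rational points. Here (\ref{sv1}) gives $671450$, and the Hasse-Weil bound gives $1677914$.
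\end{exa}

\appendix
\section{Linear systems of conics on covers of the plane}

The result below was used in Lemma \ref{shape}. Its three cases come from quadratic maps, from projections of a quadric, and from inverses of quadratic maps. The same three kinds of maps appear in Timorin's description of the real maps that take lines to the conics of a linear web \cite{Ti}. Our proof uses the Hodge index theorem.

\begin{prop}\label{app}
Let $S\subset K^{\rm s}$ be a $\kk$-vector space with basis $h_0,\ldots,h_{r-1}$. Suppose that $S$ is stable under $\Gal(K^{\rm s}/K)$ and satisfies conditions (ii) and (iii) of Lemma \ref{bounded}. Then $S=\lambda S_0$, where all conjugates of $\lambda\in K^{\rm s}$ are constant multiples of $\lambda$, and one of the following holds:
\begin{enumerate}
\item[(1)] $S_0$ consists of polynomials of degree at most two;
\item[(2)] $S_0\subset\langle1,x,y,\sqrt Q\rangle$, where $Q$ is a polynomial of degree at most two that is not a square;
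\item[(3)] $S_0=\langle\sqrt{\ell_0},\sqrt{\ell_1},\sqrt{\ell_2}\rangle$, where the $\ell_i$ form a basis of $\langle1,x,y\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
The ratios $h_i/h_0$ generate a Galois extension $K_1$ of $K$, say of degree $n$. Let $\Sigma$ be a smooth projective surface with function field $K_1$ on which the maps
$$\pi=(1:x:y),\qquad\varphi=(h_0:\cdots:h_{r-1})$$
are morphisms. Let $H$ and $E$ be the pullbacks of the hyperplane classes under $\pi$ and $\varphi$. Both maps are generically unramified, so $H^2=n$ and $E^2\geq1$.

For general $s$, the pullback $E_s$ of the hyperplane with coefficients $s_i$ is reduced, and it is irreducible by Bertini's Theorem \cite[Th\'eor\`eme 6.3]{Jo}. Since $h_s$ divides $C_s$, the map $\pi$ sends $E_s$ onto the smooth conic $C_s=0$. The points of a general fiber of $\pi$ have distinct images under $\varphi$, and a general hyperplane through one of these images avoids the others. Hence $E_s$ maps birationally, and thus isomorphically, onto the conic. Therefore $H\cdot E=2$, and the Hodge index theorem gives
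$$n\,E^2\leq4.$$

\emph{Case $n=1$.} The system $S$ is a linear system of plane conics, so $S=\lambda S_0$ with $S_0$ as in (1).

\emph{Case $n=2$.} Write $K_1=K(\sqrt Q)$, with $Q$ a squarefree form of even degree. The pullback of a general line is a smooth curve of genus $\frac12\deg Q-1$, and we claim that it is rational. If $E^2=2$, then $H$ and $E$ are numerically equivalent, and the claim follows from adjunction. If $E^2=1$, then $\varphi$ is birational onto a plane and maps this curve onto a conic. Thus $\deg Q=2$, and $\Sigma$ is rational.

By adjunction, the canonical class satisfies $K_\Sigma\cdot H=-4$ and $K_\Sigma\cdot E=-2-E^2$. Hence
$$(H-E)^2=E^2-2=K_\Sigma\cdot(H-E),$$
and the Riemann-Roch Theorem gives $\chi(H-E)=1$. Also $h^2(H-E)=0$, since $(K_\Sigma-H+E)\cdot H<0$. So $H-E$ is effective. As $H^0(\Sigma,H)=\langle1,x,y,\sqrt Q\rangle$, we get $S=\lambda S_0$ with $S_0$ as in (2).

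\emph{Case $n\in\{3,4\}$.} Here $E^2=1$, so $r=3$ and $\varphi$ is birational onto $\PP^2$. The group $\Gamma=\Gal(K_1/K)$ acts faithfully on this plane by projectivities. A subgroup of ${\rm PGL}_3(\kk)$ of order $3$ or $4$ is diagonalizable, so we may choose a basis $z_0,z_1,z_2$ of $S$ in which $\Gamma$ is diagonal. Since $H\cdot E=2$, we have $(1:x:y)=(N_0:N_1:N_2)$, where the $N_i$ are quadratic forms in $z_0,z_1,z_2$ without common factor. Each element of $\Gamma$ multiplies all $N_i$ by the same constant. Hence the ratios of the monomials that occur in the $N_i$ are $\Gamma$-invariant.

Since $\pi$ is dominant, the exponents of these monomials are not collinear. Any three noncollinear exponents span a lattice triangle. Its normalized area is the degree of $K_1$ over the field generated by the corresponding ratios, and so it is a multiple of $n\geq3$. But a triangle that omits one of $z_0^2,z_1^2,z_2^2$ is a proper subset of a trapezoid of normalized area $3$. Thus the monomials that occur are exactly $z_0^2,z_1^2,z_2^2$. It follows that $z_i^2=N_0\ell_i$, with $\ell_i$ as in (3), and we take $\lambda=\sqrt{N_0}$.

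It remains to show that $\chi=\sigma(\lambda)/\lambda$ is constant for each $\sigma\in\Gal(K^{\rm s}/K)$. In (1) and (3), $S_0$ is stable under $\sigma$. Then $\chi S_0=S_0$, and $\chi\in\kk$ because $S_0$ is finite-dimensional. In (2), since $r\geq3$, the space $S_0$ contains two independent elements $\ell_1,\ell_2$ of $\langle1,x,y\rangle$. Then $\chi\ell_i\in S_0$, say $\chi\ell_i=m_i+a_i\sqrt Q$ with $m_i\in\langle1,x,y\rangle$ and $a_i\in\kk$. We get $a_1\ell_2=a_2\ell_1$ and $m_1\ell_2=m_2\ell_1$. Hence $a_1=0$ and $m_1$ is a constant multiple of $\ell_1$, that is, $\chi\in\kk$.
\end{proof}

\end{document}
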